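\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\RP}{\mathbf P_{\mathbf R}}
\newcommand{\usq}{Sq_{2k,2n}}
\newcommand{\bsq}{\mathbf{Sq}_{2k,2n}}
\newcommand{\hsq}{\widehat{\mathbf S\mathrm q}_{2k,2n}}
\newcommand{\heading}[1]{\vskip .3in\noindent{\bf #1}\par\nobreak\medskip}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1.}}

\begin{document}

\title[Algebraic cycles dual to the Steenrod squares]
{Algebraic cycles dual to the Steenrod squares:\\ a proof by suspension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Michelsohn constructed algebraic cycles of order two on the symmetric
square of complex projective space which represent the homology classes
of $K(\Z,2n)$ dual to the even Steenrod squares. We give a short proof of
her theorem. Once the hyperplane at infinity is collapsed, her cycle
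becomes an iterated suspension of $SP^2(S^{2k})$. Before suspension the
operation $Sq^{2k}$ is the cup square, and its value is read off from the
identity $(a+b)^2=2ab$ on a product of two spheres.
\end{abstract}

\maketitle

\centerline{\bf Table of Contents}
\begin{center}
\begin{tabular}{ll}
0.& Introduction\\
1.& Symmetric Product Basics\\
2.& The Classes $\usq$\\
3.& A Suspension Representing $\bsq$\\
4.& The Algebraic Cycles $\hsq$\\
5.& The Main Theorem
\end{tabular}
\end{center}

\heading{\S0. Introduction}

The purpose of this paper is to give a short proof that the homology
classes dual to the even Steenrod squares are algebraic. The symmetric
products of complex projective space $\PP^n$ are projective varieties, and
their limit has the homotopy type of $K(\Z,2)\times\dots\times K(\Z,2n)$
[DT]. Projection to the last factor gives a map
$$J:SP^2(\PP^n)\longrightarrow K(\Z,2n).$$
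For $0<k<n$, Michelsohn wrote down an algebraic $(n+k)$-cycle $\hsq$ on
$SP^2(\PP^n)$. Her main theorem [M, Theorem 5.9] says that its integral
homology class has order two, and that $J_*$ carries it to the universal
class $\usq$ dual to $Sq^{2k}$. We prove this for the same cycles and the
same range of $k$ and $n$.

The argument in [M] computes the homology of $SP^2(S^{2n})$ by a
Mayer--Vietoris sequence and a Serre spectral sequence, and detects the
cycle by a mod 2 intersection number. It then passes to $K(\Z,2n)$ by means
of Steenrod's injectivity theorem for symmetric products and Cartan's
computation of the homology of Eilenberg--MacLane spaces.

Here the operation $Sq^{2k}$ itself detects the cycle. The point is that
the image of the cycle in $SP^2(S^{2n})$ is the $(2n-2k)$-fold suspension of
$SP^2(S^{2k})$, so that only a cup square has to be evaluated. This one
evaluation shows that the class is non-zero in $SP^2(\PP^n)$, in
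$SP^2(S^{2n})$ and in $K(\Z,2n)$. It also proves the duality with $Sq^{2k}$
which is asserted in [M, Note 3.9]. The spectral sequence, the intersection
argument and the theorems of Steenrod and Cartan are not needed.

Several of the ideas are borrowed. The cycles, and the idea of showing that
they are torsion by a rational equivalence on $\PP^n\times\PP^n$, are
Michelsohn's. The level sets of the function in \S4 form her family, and
the part of the cycle at infinity is discarded as in her paper. Lemma 2.1,
which serves only to name the class, is classical; see [JTTW] and
[H, Example 4K.5]. The suspension map of \S3 is the standard one for
symmetric products. Its use here is a geometric form of Cartan's
construction of homology classes by suspending divided powers [C], cf.\
[Mi]. That the squares act non-trivially in symmetric squares of spheres
goes back at least to Nakaoka [N].

Much more is known about these varieties. Boote and Ray [BR] determine the
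integral cohomology ring of $SP^2(\PP^n)$. Totaro [T, \S8] studies the Chow
groups of cyclic products, and Chen and Hu [CH] use his results to show that
the cycle class map of $SP^d(\PP^n)$ is split injective. None of these
results is used below.

\heading{\S1. Symmetric product basics}

Throughout, $0<k<n$. Coefficients are integral unless indicated, and $\rho$
denotes reduction mod 2. For any space $X$, we write
$\xi:X\times X\to SP^2(X)$ for the quotient by the flip of the factors.

Let $S^{2m}=\C^m\cup\{\infty\}$, with base point $\infty$. The pairs
$\{x,\infty\}$ form a copy of $S^{2m}$ in $SP^2(S^{2m})$, called the
{\sl axis}. Its complement is $SP^2(\C^m)$. By the Dold--Thom theorem [DT],
the infinite symmetric product $SP(S^{2n})$ is a $K(\Z,2n)$ whose fundamental
cohomology class $\iota$ restricts to a generator on the axis. The map $J$
is the composition
$$
SP^2(\PP^n)\overset{\Pi}{\longrightarrow}SP^2(S^{2n})
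\overset{j}{\longrightarrow}SP(S^{2n})=K(\Z,2n),
$$
where $j$ is the inclusion and $\Pi$ is induced by collapsing the
hyperplane $z_0=0$ to $\infty$. Thus $\Pi$ is the identity on $SP^2(\C^n)$
and sends everything else into the axis.

Suppose that a finite complex $X$ is a connected oriented $d$-manifold
outside a subcomplex of dimension at most $d-2$. Then $H_d(X)$ is infinite
cyclic, generated by a fundamental class $[X]$. The degree of a map between
two such spaces is found, as for manifolds, by counting sheets with signs
over a small ball. Irreducible projective varieties are of this kind. So
are $SP^2(S^{2k})$ and its suspensions, since the flip preserves the
orientation of $S^{2k}\times S^{2k}$ and its fixed set has codimension
$2k\ge2$.

The Steenrod squares are natural and commute with suspension. On a class
$x$ of degree $m$ they satisfy $Sq^mx=x^2$ and $Sq^ix=0$ for $i>m$
[H, \S4.L].

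\heading{\S2. The classes $\usq$}

\claim{LEMMA 2.1} {\sl The quotient of $SP^2(S^{2n})$ by its axis is
$S^{2n}\wedge\Sigma\RP^{2n-1}$. Consequently
$H_{2n+2k}(SP^2(S^{2n}))\cong\Z_2$.}

\claim{Proof} The quotient is the one-point compactification of
$SP^2(\C^n)$. The map $\{z,\zeta\}\mapsto(z+\zeta,\pm(z-\zeta))$ identifies
$SP^2(\C^n)$ with $\C^n\times(\C^n/\pm1)$, and $\C^n/\pm1$ is the open cone on
$\RP^{2n-1}$. This gives the first assertion. The axis has no homology
above degree $2n$, so the group in question is
$H_{2k-1}(\RP^{2n-1})\cong\Z_2$. \qed

\medskip
Let $\bsq$ be the non-zero element of this group. The universal class is
$$\usq=j_*\bsq\in H_{2n+2k}(K(\Z,2n)).$$
We shall see in \S3 that it has order two and is dual to $Sq^{2k}$. Note 5.2
characterizes it without reference to symmetric products and compares the
definition with that of [M].

\heading{\S3. A suspension representing $\bsq$}

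Put $Y=SP^2(S^{2k})$ and write $S^{2n}=S^{2k}\wedge S^{2n-2k}$. Consider the
map
$$
Y\wedge S^{2n-2k}\longrightarrow SP^2(S^{2n}),\qquad
\{x,y\}\wedge w\longmapsto\{x\wedge w,\ y\wedge w\}.
$$
It identifies the suspended axis of $Y$ with the axis $S^{2n}$. It carries
the complement, $SP^2(\C^k)\times\C^{n-k}$, bijectively onto
$$
Z^0=\bigl\{\{z,\zeta\}\in SP^2(\C^n): z_i=\zeta_i\ \text{ for } i>k\bigr\}.
$$
A continuous injection of a compact space into a Hausdorff space is an
embedding. Hence $Z=Z^0\cup S^{2n}\subset SP^2(S^{2n})$ satisfies
\begin{equation}
(Z,\,S^{2n})\ \cong\ (\Sigma^{2n-2k}Y,\ \Sigma^{2n-2k}S^{2k}).\tag{3.1}
\end{equation}
Let $\sigma$ denote the $(2n-2k)$-fold suspension isomorphism, in homology
or cohomology, and orient $Z$ by $[Z]=\sigma[Y]$.

\claim{THEOREM 3.2} {\sl We have
$\langle Sq^{2k}\rho\iota,\ j_*[Z]\rangle=1$ in $\Z_2$. Hence $Z$ represents
$\bsq$, and $\usq$ has order exactly two.}

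\claim{Proof} By (3.1), $\iota|_Z=\sigma u$ for some $u\in H^{2k}(Y)$. Since
$\iota$ restricts to a generator on $S^{2n}$, the class $u$ restricts to a
generator on the axis $S^{2k}$. Let $a,b\in H^{2k}(S^{2k}\times S^{2k})$ be the
pull-backs of this generator from the two factors. On each of
$S^{2k}\times\{\infty\}$ and $\{\infty\}\times S^{2k}$ the map $\xi$ is the
inclusion of the axis, so $\xi^*u=a+b$. As $\xi$ has degree two,
$$
2\langle u^2,[Y]\rangle=\langle(a+b)^2,[S^{2k}\times S^{2k}]\rangle
=\langle 2ab,[S^{2k}\times S^{2k}]\rangle=2
$$
in $\Z$. Thus $\langle u^2,[Y]\rangle=1$, and
$$
\langle Sq^{2k}\rho\iota,\,j_*[Z]\rangle
=\langle \sigma Sq^{2k}\rho u,\,\sigma[Y]\rangle
=\langle\rho u^2,[Y]\rangle=1.
$$
In particular $j_*[Z]\ne0$, and the rest follows from Lemma 2.1. \qed

\heading{\S4. The algebraic cycles $\hsq$}

Take coordinates $([z_0,\dots,z_n],[\zeta_0,\dots,\zeta_n])$ on
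$\PP^n\times\PP^n$, with affine part $\C^n\times\C^n$ given by $z_0=\zeta_0=1$.
Define $Q\subset W\subset\PP^n\times\PP^n$ by
$$
\begin{aligned}
Q&=\text{the closure of }\{(z,\zeta)\in\C^n\times\C^n:
z_i=\zeta_i\text{ for }i>k\},\\
W&=\text{the closure of }\{(z,\zeta)\in\C^n\times\C^n:
z_i=\zeta_i\text{ for }i>k+1\}.
\end{aligned}
$$
They are irreducible, of dimensions $n+k$ and $n+k+1$. Let $I$ consist of
$0$ and the indices $i$ with $k+1<i\le n$. Define $R\subset\PP^n\times\PP^n$ by
the two sets of equations
\begin{align}
z_i\zeta_l&=z_l\zeta_i&&(i,l\in I),\tag{4.1}\\
z_0\zeta_l&=z_l\zeta_0=0&&(l\in I).\tag{4.2}
\end{align}
Our $Q$ and $R$ are the $Q_{k,n}$ and $R_{k,n}$ of [M, \S4]. All of $Q$, $R$
and $W$ are invariant under the flip, and $z_0\zeta_0=0$ on $R$.

\claim{PROPOSITION 4.3} {\sl The set $R$ is a hypersurface in $W$, cut out by
its equations with multiplicity one. The rational function
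$$f=\frac{z_{k+1}}{z_0}-\frac{\zeta_{k+1}}{\zeta_0}$$
on $W$ has divisor $Q-R$.}

\claim{Proof} Fix $i\in I$ and work in the chart $\zeta_i=1$. There (4.1)
reduces to $z_l=z_i\zeta_l$ for $l\in I$. The solutions form a copy of
$\PP^{k+1}\times\C^n$, with coordinates $([z_1,\dots,z_{k+1},z_i],\zeta)$. This
variety is irreducible and agrees with $W$ where $z_0\zeta_0\neq0$, so it is
the part of $W$ in the chart. On it $z_0=z_i\zeta_0$, and therefore
$$f=\frac{z_{k+1}-z_i\zeta_{k+1}}{z_i\zeta_0}.$$
The numerator cuts out a reduced irreducible hypersurface which meets the
affine part and agrees there with $Q$. Hence it cuts out $Q$. The
denominator has no repeated factor, and it cuts out $R$, because (4.2)
reduces to the single equation $z_i\zeta_0=0$.

The flip changes $f$ to $-f$, so the assertions also hold in the charts
$z_i=1$, $i\in I$. The points in none of these charts form $L\times L$, where
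$L=\{z_i=0\text{ for all }i\in I\}\cong\PP^k$. This set contains no
hypersurface of $W$, since $2k<n+k$. It contains no component of $R$, since
$L\times\PP^n\subset R$. \qed

\medskip
The map $\xi$ is two-to-one off the diagonal, which has dimension $n<n+k$.
So $\xi_*Q=2\widetilde Q$ and $\xi_*R=2\widetilde R$, where $\widetilde Q$ is the
variety $\xi(Q)$ and $\widetilde R$ is the sum of the components of $\xi(R)$.

\claim{Definition 4.4} Michelsohn's cycle [M, 4.10] is the algebraic
$(n+k)$-cycle
$$\hsq=\widetilde Q-\widetilde R\qquad\text{on } SP^2(\PP^n).$$

\heading{\S5. The main theorem}

\claim{THEOREM 5.1} {\sl For $0<k<n$, the class of $\hsq$ has order exactly
two, both in the Chow group of $SP^2(\PP^n)$ and in
$H_{2n+2k}(SP^2(\PP^n);\Z)$. It satisfies
$$\Pi_*[\hsq]=\bsq\qquad\text{and}\qquad J_*[\hsq]=\usq.$$
The class $\usq$ has order two, and $\langle Sq^{2k}\rho\iota,\usq\rangle=1$.}

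\claim{Proof} By Proposition 4.3 we have
$2\,\hsq=\xi_*\operatorname{div}(f)$. Proper push-forward preserves rational
equivalence, and rationally equivalent cycles are homologous
[F, Theorem 1.4 and \S19.1]. So twice the class vanishes in both groups.

The map $\Pi$ sends $\xi(R)$ into the axis, which has real dimension
$2n<2n+2k$. Hence $\Pi_*[\widetilde R]=0$. Next, $\Pi$ is the identity on
$\widetilde Q\cap SP^2(\C^n)=Z^0$ and sends the rest of $\widetilde Q$ into the
axis. It therefore restricts to a map $\widetilde Q\to Z$ of degree $\pm1$.
By Theorem 3.2,
$$\Pi_*[\hsq]=\pm[Z]=\bsq\neq0 .$$
So the class is non-zero in homology, and hence in the Chow group. Applying
$j_*$ and Theorem 3.2 gives the remaining assertions. \qed

\medskip
Since $\rho\iota$ generates $H^{2n}(K(\Z,2n);\Z_2)$, the last equation of the
theorem says that the dual homology operation $\overline{Sq}_{2k}$ sends
$\rho\,\usq$ to the mod 2 fundamental homology class.

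\claim{Note 5.2} This note concerns only the description of the universal
class and is not used above. In [M, \S3], $\usq$ is introduced as the only
class of order two in $H_{2n+2k}(K(\Z,2n))$, and is then identified with
$j_*\bsq$. Whenever there is only one such class, Theorem 5.1 shows that it
is $J_*[\hsq]$. In general there are several, and the introduction of [M]
specifies the one belonging to the admissible sequence $(2k)$. Our class
belongs to that sequence in the following precise sense.

By Serre [S], for $0<q<2n$ the group $H^{2n+q}(K(\Z,2n);\Z_2)$ has as a basis
the admissible monomials
$$
Sq^{i_1}\cdots Sq^{i_s}\rho\iota,\qquad
i_t\ge2i_{t+1},\quad i_s\ge2,\quad i_1+\dots+i_s=q.
$$
By Cartan [C, Expos\'e 11], in the same range $H_{2n+q}(K(\Z,2n))$ is finite
and has no element of order four. We claim that {\sl $\usq$ is the unique
class of order two on which $Sq^{2k}\rho\iota$ takes the value $1$ and all
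other admissible monomials of that degree vanish.}

Indeed, any other monomial ends in $Sq^cSq^d\rho\iota$ with $c\ge2d>0$. The
class $j^*Sq^d\rho\iota$ vanishes on the axis. By Lemma 2.1 it is pulled back
from the $(2n+1)$-fold suspension of a class of degree $d-1$ on $\RP^{2n-1}$,
and so $Sq^c$ annihilates it. The monomial therefore vanishes on $j_*\bsq$.
For uniqueness, two classes of order two with the same values have the same
reduction mod 2. They differ by a class $2\gamma$ with $4\gamma=0$, and so
they are equal.

To see that order two alone does not determine the class, take $n\ge4$. The
mod 2 Betti numbers for $q=1,\dots,6$ are $0,1,1,1,1,2$. By the universal
coefficient theorem, $H_{2n+6}(K(\Z,2n))$ then contains $\Z_2\oplus\Z_2$.

\end{document}
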